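# A short proof that horocycle orbits are dense at times $n^{2-\delta}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanigowski and Radziwiłł proved that, on a non-compact finite-volume quotient of $\mathrm{PSL}_2(\mathbb R)$, every non-periodic horocycle orbit remains dense when sampled at the times $n^{2-\delta}$, $0<\delta<1$. We give a short proof that uses no equidistribution theorem for the horocycle flow and no quantitative exponential sum bound. It needs only basic facts about Fuchsian groups and the density modulo 1 of a polynomial with irrational leading coefficient. The same proof covers a wider class of times and some groups of infinite covolume.

## 1. Introduction

Let $G=\mathrm{PSL}_2(\mathbb R)$, acting on the upper half-plane $\mathbb H$ and on its boundary $\partial\mathbb H=\mathbb R\cup\{\infty\}$. Let $\Gamma<G$ be discrete and put $X=\Gamma\backslash G$. The horocycle and geodesic flows on $X$ are right multiplication by
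$$
h_t=\begin{pmatrix}1&t\\0&1\end{pmatrix}\quad(t\in\mathbb R),
\qquad
D_L=\begin{pmatrix}L&0\\0&1/L\end{pmatrix}\quad(L>0).
$$
A point $x\in X$ is *periodic* if $xh_t=x$ for some $t\ne0$. We give a new proof of the main theorem of [KR].

**Theorem A** (Kanigowski–Radziwiłł). *Let $\Gamma$ be a non-cocompact lattice, let $x\in X$ be non-periodic, and let $0<\delta<1$. Then $\{xh_{n^{2-\delta}}:n\ge1\}$ is dense in $X$.*

### Previous work

Density in continuous time goes back to Hedlund [H]. For cocompact lattices, Venkatesh [V] proved equidistribution at the times $n^{1+\eta}$ for small $\eta>0$, and Flaminio, Forni and Tanis [FFT] improved the range of $\eta$. For non-cocompact lattices, Zheng [Z] proved density at these times for every non-periodic point, again for small $\eta$.

The only proof of Theorem A that I know of is the one in [KR]. It rests on three substantial results:

1. Effective equidistribution of horocycles [FF, St], applied to both horocycle flows, brings the orbit into a polynomially small target near a prescribed periodic point.
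2. A quantitative Weyl inequality [GT, Proposition 4.3] shows that the sampled orbit then spreads along the closed horocycle through that point.
3. Sarnak's equidistribution theorem for long closed horocycles [Sa] gives density in $X$.

Andritsch [A] recently proved an analogue for $\mathrm{SL}_2(\mathbb R)\times\mathrm{SL}_2(\mathbb R)$ by the same strategy, with inputs of the same three kinds.

### What is new

The proof below uses none of these three results. The simplification comes from *not prescribing the closed horocycle in advance*.

A matrix identity shows that the orbit drifts slowly across a one-parameter family of closed horocycles. Its position along them is locally a polynomial in the sampling index, and the leading coefficient also drifts slowly. We stop when that coefficient is close, modulo 1, to a fixed irrational number, and pass to a limit. This puts a whole closed horocycle in the orbit closure. Its parameter can be confined to any given interval, which is enough for density.

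The argument gives a more general theorem at no extra cost. Recall that $\Gamma$ is *of the first kind* if every $\Gamma$-orbit in $\partial\mathbb H$ is dense. Call $x\in X$ *radial* if $xD_{L_\nu}$ converges in $X$ for some sequence $L_\nu\to\infty$.

**Theorem B.** *Let $\Gamma<G$ be a discrete group of the first kind containing a parabolic element, and let $x\in X$ be radial. Let $0<t_1<t_2<\cdots$ be real numbers whose gaps $r_n=t_{n+1}-t_n$ satisfy*
$$
0\le r_{n+1}-r_n\longrightarrow0,
\qquad
r_n=O(t_n^{\theta})\quad\text{for some }0\le\theta<\tfrac12 .
\tag{1}
$$
*Then $\{xh_{t_n}:n\ge1\}$ is dense in $X$.*

Here $\Gamma$ need not have finite covolume, and nothing is assumed about differences of $(t_n)$ beyond the second. To my knowledge Theorem B is new. Density of the continuous half-orbit of a radial point is due to Hedlund [H]; see also [Sc].

The idea of following a closed horocycle with a fractional linear time change, and expanding that time change as a polynomial, is taken from [KR]. Approximation by closed horocycles appears earlier in [SU] and [Z]. Step 2 below is a classical argument in the style of Hedlund.

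## 2. Classical facts, and deduction of Theorem A

We use two textbook results.

**Fact 1** (see [B, Chapters 5, 8 and 10] or [K, Chapters 3 and 4]). *A non-cocompact lattice $\Gamma<G$ is of the first kind and contains a parabolic element. There is a $\Gamma$-invariant family of pairwise disjoint open horodiscs, based at the parabolic fixed points, such that the complement of their union in $\mathbb H$ is compact modulo $\Gamma$.*

**Fact 2** (Weyl [W]). *If $P$ is a real polynomial of positive degree with irrational leading coefficient, then $P(0),P(1),P(2),\dots$ is dense modulo 1.*

*Theorem B implies Theorem A.* Let $\Gamma$ be a non-cocompact lattice. We recall why non-periodic points are radial. If $x=\Gamma g$ is not radial, the geodesic ray $L\mapsto g(iL^2)$ eventually stays in the union of the horodiscs of Fact 1. By connectedness it stays in one of them. Its endpoint $g\infty$ is therefore fixed by a parabolic $\gamma\in\Gamma$. Then $g^{-1}\gamma g=h_t$ with $t\ne0$, so $xh_t=x$.

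For $t_n=n^{2-\delta}$, the mean value theorem gives $0<r_{n+1}-r_n\le 2n^{-\delta}$ and $r_n=O(n^{1-\delta})$. So (1) holds with $\theta=(1-\delta)/(2-\delta)<1/2$. ∎

## 3. Proof of Theorem B

After conjugating $\Gamma$, we may assume that $h_1\in\Gamma$. For $s>0$ consider the closed horocycle
$$
H_s=\{\Gamma h_uD_{1/s}:u\in\mathbb R/\mathbb Z\}.
$$

### Step 1. It is enough to fill one closed horocycle

Let $U\subset X$ be open and non-empty. The set $\{g\infty:\Gamma g\in U\}\subset\partial\mathbb H$ is open, non-empty and $\Gamma$-invariant. Since $\Gamma\infty$ is dense, this set contains $\infty$. The elements of $G$ fixing $\infty$ are the $h_uD_{1/s}$, so $U$ meets some $H_s$. As $U$ is open, there are $0<\alpha<\beta$ such that $U$ meets $H_s$ for every $s\in[\alpha,\beta]$.

It therefore suffices to show that *the closure of $\{xh_{t_n}\}$ contains $H_\sigma$ for some $\sigma\in[\alpha,\beta]$.*

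### Step 2. A formula for the orbit

Since $x$ is radial, there are $g_\nu\in G$ and $L_\nu\to\infty$ such that $x=\Gamma g_\nu$ and $g_\nu D_{L_\nu}$ converges to some $g\in G$. We may multiply $g$ and all the $g_\nu$ on the left by one element of $\Gamma$. As $\Gamma\infty$ is dense, we can thus arrange that $g^{-1}\infty\in(0,\infty)$. This means that $g$ is represented by a matrix with bottom row $(-c_*,d_*)$, where $c_*,d_*>0$.

From now on we suppress the index $\nu$. Limits and $o(\cdot)$ refer to $\nu\to\infty$, and implied constants do not depend on $\nu$ or on the sampling index $n$. Choosing signs suitably, we have
$$
g_\nu=\begin{pmatrix}a&b\\-c&d\end{pmatrix},
\qquad cL_\nu\to c_*,\qquad d/L_\nu\to d_* .
$$
Hence, after discarding finitely many $\nu$,
$$
c>0,\qquad c\to0,\qquad d\to+\infty,\qquad cd=O(1).
\tag{2}
$$
Using $ad+bc=1$, one checks by multiplying out that, whenever $s=d-ct\neq0$,
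$$
g_\nu h_t=h_u\begin{pmatrix}1/s&0\\-c&s\end{pmatrix},
\qquad\text{where}\quad u=\frac1{cs}-\frac ac .
\tag{3}
$$
So while $s\in[\alpha,\beta]$, the point $xh_t$ lies close to $H_s$, at position $u$ modulo 1.

### Step 3. Choosing where to stop

Put
$$
s_n=d-ct_n,\qquad \varepsilon_n=s_n-s_{n+1}=cr_n .
$$
For each $\nu$ the sequence $(s_n)$ decreases to $-\infty$, since $r_n\ge r_1>0$. By (2), its first term satisfies $s_1\to+\infty$. If $s_n>0$, then $t_n<d/c=O(c^{-2})$, so (1) gives
$$
\varepsilon_n=O(c^{1-2\theta})=o(1).
\tag{4}
$$
Thus $(s_n)$ crosses $[\alpha,\beta]$ in steps that tend uniformly to zero. Let $p$ and $q$ be the first and last indices $n$ with $s_n\in[\alpha,\beta]$. Then $s_p\to\beta$ and $s_q\to\alpha$. Also $p\to\infty$, because $t_p\ge(d-\beta)/c$.

Let $\varepsilon=\varepsilon_q$. By (1), this is the largest of $\varepsilon_p,\dots,\varepsilon_q$. We have $\varepsilon/c\ge r_1$, while (4) shows that $\varepsilon^m/c\to0$ whenever $m(1-2\theta)>1$. So there is a largest integer $k\ge1$ for which $\varepsilon^k/c$ does not tend to zero. After passing to a subsequence, there is a constant $\eta>0$ such that
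$$
\varepsilon^k/c\ge\eta,\qquad \varepsilon^{k+1}/c\to0 .
\tag{5}
$$

The leading coefficient of our polynomial will come from the numbers
$$
A_n=\frac{\varepsilon_n^k}{c\,s_n^{k+1}}\qquad(p\le n\le q).
$$
These numbers travel a definite distance. Indeed, by (5) there is a constant $\eta'>0$ such that, for large $\nu$,
$$
A_q-A_p\ \ge\ \frac{\varepsilon^k}{c}\left(s_q^{-k-1}-s_p^{-k-1}\right)\ \ge\ \eta' .
\tag{6}
$$
They also move in small steps. Apply the mean value theorem to $(y,s)\mapsto y^ks^{-k-1}$ on $[0,\varepsilon]\times[\alpha,\beta]$. Since $\varepsilon_{n+1}-\varepsilon_n=c(r_{n+1}-r_n)$ and $s_n-s_{n+1}\le\varepsilon$, we get, uniformly for $p\le n<q$,
$$
A_{n+1}-A_n=O\!\left(\varepsilon^{k-1}(r_{n+1}-r_n)+\varepsilon^{k+1}/c\right)=o(1).
\tag{7}
$$
The last equality uses (1), (5) and $p\to\infty$.

Pass to a subsequence along which $A_p$ converges modulo 1, say to $\lambda$. Fix $w\in(0,\eta')$ with $\lambda+w$ irrational. By (6) there is a first index $N\in(p,q]$ with $A_N\ge A_p+w$. By (7), $A_N-A_p\to w$. Hence *$A_N$ converges modulo 1 to an irrational number.*

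### Step 4. Passing to the limit

Consider the polynomials
$$
P_\nu(j)=-\frac ac+\sum_{m=0}^k\frac{\varepsilon_N^m}{c\,s_N^{m+1}}\,j^m ,
$$
whose leading coefficient is $A_N$. Pass to a last subsequence along which $s_N$ converges to some $\sigma\in[\alpha,\beta]$ and all $k+1$ coefficients of $P_\nu$ converge modulo 1. We obtain a real polynomial $P$ of degree $k\ge1$, with irrational leading coefficient, such that $P_\nu(j)\to P(j)$ modulo 1 for every integer $j$.

Now fix an integer $j\ge0$. Since $N\to\infty$, (1) gives $t_{N+j}=t_N+jr_N+o(1)$. Therefore
$$
s_{N+j}=s_N-j\varepsilon_N+o(c)\longrightarrow\sigma>0 .
$$
At time $t=t_{N+j}$, the position $u$ in (3) is thus
$$
u=\frac1{c\,s_{N+j}}-\frac ac
=\frac1{c\,(s_N-j\varepsilon_N)}-\frac ac+o(1)
=P_\nu(j)+o(1).
$$
The last equality is the geometric series, whose remainder
$$
\frac{(j\varepsilon_N)^{k+1}}{c\,s_N^{k+1}(s_N-j\varepsilon_N)}
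$$
tends to zero by (5). Since $h_1\in\Gamma$ and $c\to0$, formula (3) yields
$$
xh_{t_{N+j}}\longrightarrow\Gamma h_{P(j)}D_{1/\sigma}.
$$
This holds for every integer $j\ge0$, and by Fact 2 these limits are dense in $H_\sigma$. So the closure of $\{xh_{t_n}\}$ contains $H_\sigma$, as Step 1 requires. ∎

## 4. Remarks

1. For $t_n=n^{2-\delta}$ one has $\varepsilon\asymp c^{\delta/(2-\delta)}$, so the limiting polynomial has degree $k=\lfloor(2-\delta)/\delta\rfloor$. No separate argument is needed when $(2-\delta)/\delta$ is an integer.

2. After finitely many terms are discarded, condition (1) also holds for $t_n=Cn$, for $t_n=Cn\log n$, and for $t_n=Cn^\rho(\log n)^B$, where $C>0$, $1<\rho<2$ and $B\in\mathbb R$.

3. Like the proof in [KR], this one needs a cusp, and it does not reach $t_n=n^2$. For the squares, the steps $\varepsilon_n$ have order 1 when $s_n$ is near $[\alpha,\beta]$. The two other theorems of [KR], on prime times and on squares along closed horocycles, are not treated here.
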